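# A short proof of Panyushev's equidimensionality theorem for the derived group of a maximal unipotent subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a maximal unipotent subgroup of a semisimple group $G$, let $U'=(U,U)$, and let $X$ be an irreducible affine $G$-variety. Panyushev proved that if $\Bbbk[X]^U$ is freely generated by functions whose weights form a sparse set of distinct fundamental weights, then $\Bbbk[X]^{U'}$ is polynomial and $X\to X/\!\!/U'$ is equidimensional. We give a short direct proof, based on the fact that each simple root subgroup moves at most one basic invariant. The proof uses no degeneration, Bruhat decomposition, generic stabilisers or singularity theory. We also show that the quotient map is surjective, and we reprove Panyushev's criteria for horospherical varieties.

## 1. Introduction

The field $\Bbbk$ is algebraically closed of characteristic zero. Let $G$ be a connected, simply connected semisimple group with Borel subgroup $B=TU$, and put $U'=(U,U)$. The simple roots $\alpha_i$, fundamental weights $\varpi_i$ and Chevalley generators $E_i,F_i$ are indexed by the nodes of the Dynkin diagram. We write $V(\lambda)$ for the simple module of highest weight $\lambda=\sum\lambda_i\varpi_i$.

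A set $M$ of nodes, or the corresponding set of fundamental weights, is **sparse** if no two nodes of $M$ are adjacent or have a common neighbour. A dominant morphism $X\to Y$ of irreducible varieties is **equidimensional** if every irreducible component of every nonempty fibre has dimension $\dim X-\dim Y$.

**Theorem A.** *Let $X$ be an irreducible affine $G$-variety. Suppose that $\Bbbk[X]^U$ is freely generated by functions $f_i$ of weight $\varpi_i$ $(i\in M)$ and functions $z_1,\dots,z_l$ of weight $0$, where $M$ is sparse and $l\ge0$. Put $g_i=F_if_i$. Then:*

1. *$\Bbbk[X]^{U'}$ is freely generated by the $2|M|+l$ functions $f_i,\ g_i,\ z_t$;*
2. *the quotient morphism $\pi\colon X\to X/\!\!/U'=\mathbb A^{2|M|+l}$ is equidimensional.*

For $l=0$ we have $|M|=\dim X/\!\!/U$, and this is exactly Panyushev's main theorem [P1, Theorem 0.1, restated as Theorem 6.1].

### Previous work

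The only earlier proof I know is that of [P1]. It has four stages.

* The horospherical case is proved by resolving the variety by a homogeneous vector bundle, stratifying the null-cone by Bruhat cells and $G$-orbits, and estimating lengths in the Weyl group.
* A general $X$ is degenerated to a horospherical variety, using the contractions of Luna and Popov [Po].
* Polynomiality is deduced from a generation theorem in [P2] and from the existence and description of generic stabilisers for $U$.
* Equidimensionality is transferred back to $X$ through Kraft's theorem on rational singularities, the Cohen–Macaulay property and flatness.

The method comes from the corresponding theorem for $U$ in [P3]. Later papers treat equidimensionality for $U$ [P4, A] and orbits on $X/\!\!/U'$ [T].

### What is new

Sections 2 and 3 contain the whole proof of Theorem A. It works directly on $X$ and treats all fibres at once. The new step is Lemma 1: a minimal failure of equidimensionality would give a $G$-stable subvariety, and a $G$-stable subvariety is too small to be such a failure. The same argument allows the invariant generators $z_t$.

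Besides complete reducibility and basic highest weight theory, we use two textbook facts about an irreducible affine variety $Y$.

**Krull's theorem.** Every irreducible component of the common zero set of $p$ regular functions on $Y$ has codimension at most $p$.

**Rosenlicht's formula.** If a unipotent group $H$ acts on $Y$, and $d(Y)$ is the largest dimension of an $H$-orbit in $Y$, then
$$\dim Y=\operatorname{trdeg}\Bbbk[Y]^H+d(Y).\tag{R}$$

With the field $\Bbbk(Y)^H$ in place of $\Bbbk[Y]^H$, this holds for every algebraic group ([R]; [PV, §2.3]). For unipotent $H$, that field is the fraction field of $\Bbbk[Y]^H$: the ideal of denominators of an invariant rational function is a nonzero $H$-module, so it contains a nonzero invariant. Formula (R) is also used in the proof in [P1].

Sections 4 and 5 are supplements and are not needed for Theorem A. Section 4 proves that $\pi$ is surjective. Section 5 reproves the three criteria for horospherical varieties in [P1]. We do not revisit the Hilbert–Mumford criterion or the classification of representations in that paper.

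## 2. A criterion for equidimensionality

**Lemma 1.** *Let $X$ be an irreducible affine $G$-variety and $H\subset G$ a closed unipotent subgroup. Let $s_1,\dots,s_n\in\Bbbk[X]^H$ be algebraically independent, with $\Bbbk[X]^H$ equal to, or just integral over, $\Bbbk[s_1,\dots,s_n]$. Suppose that $G$ is generated by closed connected subgroups, each of which fixes all but at most one of the $s_j$.*

*Then, for every $c\in\Bbbk^n$ and $S\subset\{1,\dots,n\}$, every irreducible component of*
$$X_S=\{x\in X: s_j(x)=c_j\text{ for all }j\in S\}$$
*has codimension $|S|$ in $X$.*

*Proof.* By Krull's theorem the codimension is at most $|S|$. Fix $c$, suppose that the assertion fails, and take a minimal $S$ such that $X_S$ has a component $Z$ with $\operatorname{codim}Z<|S|$. Clearly $S\neq\varnothing$.

For each $j\in S$, the variety $Z$ lies in a component of $X_{S\setminus\{j\}}$. By minimality, that component has codimension $|S|-1\ge\operatorname{codim}Z$, so it equals $Z$. Thus $Z$ is a component of $X_{S\setminus\{j\}}$ for *every* $j\in S$.

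Each of the generating subgroups preserves $X_{S\setminus\{j\}}$ for some $j\in S$. Being connected, it preserves the component $Z$. Hence $Z$ is $G$-stable.

By complete reducibility, the ideal of $Z$ has a $G$-stable complement in $\Bbbk[X]$. So the restriction $\Bbbk[X]^H\to\Bbbk[Z]^H$ is surjective. Since the $s_j$ with $j\in S$ are constant on $Z$, we get $\operatorname{trdeg}\Bbbk[Z]^H\le n-|S|$. Applying (R) to $Z$ and to $X$ gives
$$\dim Z\le n-|S|+d(Z)\le n-|S|+d(X)=\dim X-|S|,$$
a contradiction. ∎

## 3. Proof of Theorem A

We need an upper bound for $\dim V(\lambda)^{U'}$. The bound, and the use of the monomials below to attain it, are due to Panyushev [P2, §1]. We give a direct proof.

**Lemma 2.** $\dim V(\lambda)^{U'}\le\prod_i(\lambda_i+1)$.

*Proof.* Put $\mathfrak u=\operatorname{Lie}U$. The space $V(\lambda)^{U'}$ is dual to $Q=V(\lambda)^*/[\mathfrak u,\mathfrak u]V(\lambda)^*$. The module $V(\lambda)^*$ is generated under the $E_i$ by its lowest weight vector $\xi$, of weight $-\lambda$, and $E_i^{\lambda_i+1}\xi=0$. The $E_i$ commute on $Q$. So $Q$ is spanned by the images of the vectors $\prod_iE_i^{b_i}\xi$ with $0\le b_i\le\lambda_i$. ∎

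The $E_k$ and $F_k$ act on $\Bbbk[X]$ by derivations. Each $z_t$ is a highest weight vector of weight $0$, so it is $G$-invariant. Each $f_i$ is a highest weight vector of weight $\varpi_i$, so
$$
\begin{aligned}
E_kf_i&=0, &\qquad F_kf_i&=\delta_{ki}\,g_i,\\
E_kg_i&=\delta_{ki}\,f_i, & F_kg_i&=0\quad\text{unless $k$ is adjacent to $i$.}
\end{aligned}\tag{1}
$$
The last relation holds because $F_i^2f_i=0$, and $[F_k,F_i]=0$ for non-adjacent nodes. By (1), $g_i\ne0$, $\mathfrak ug_i\subset\Bbbk f_i$ and $\mathfrak uf_i=0$. Hence $[\mathfrak u,\mathfrak u]g_i=0$, that is, $g_i$ is $U'$-invariant.

**Proof of part 1.** The monomials $p=z^e\prod_{i\in M}f_i^{\lambda_i}$, where $e\in\mathbb N^l$, form a basis of $\Bbbk[X]^U$ consisting of weight vectors. So $\Bbbk[X]$ is the direct sum of the simple modules $V_p\cong V(\lambda)$ that they generate.

No two nodes of $M$ are adjacent. So, by (1), for $i\in M$ the derivation $F_i$ sends $f_i$ to $g_i$ and kills all our other functions, including $g_i$. It follows that each monomial
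$$z^e\prod_{i\in M}f_i^{\lambda_i-b_i}g_i^{b_i}\qquad(0\le b_i\le\lambda_i)\tag{2}$$
is a scalar multiple of $\prod_i F_i^{b_i}p$, and therefore lies in $V_p^{U'}$. These $\prod_i(\lambda_i+1)$ monomials are nonzero, since $\Bbbk[X]$ is a domain, and they have distinct weights. By Lemma 2 they form a basis of $V_p^{U'}$.

Summing over $p$, we see that the monomials in the $f_i,g_i,z_t$ form a basis of $\Bbbk[X]^{U'}$.

**Proof of part 2.** By (1), each Chevalley generator kills all of the functions $f_i,g_i,z_t$ with at most one exception.

* For $k\in M$, the only exception for $E_k$ is $g_k$, and the only exception for $F_k$ is $f_k$.
* For $k\notin M$, there is no exception for $E_k$. The only possible exceptions for $F_k$ are the $g_i$ with $i\in M$ adjacent to $k$. By sparseness there is at most one such $i$.

The connected groups $\exp(\Bbbk E_k)$ and $\exp(\Bbbk F_k)$ generate $G$. So Lemma 1 applies with $H=U'$. Taking $S$ to be the whole index set, we find that every component of every fibre of $\pi$ has codimension $2|M|+l$. ∎

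**Remarks.**

(i) Lemma 1 also gives the analogous statement for $U$ (compare [P3, Theorem 5.5]). Suppose that $\Bbbk[X]^U$ is freely generated by weight vectors, and that no fundamental weight occurs in the weights of two of them. Then each $E_k$ kills all the generators, and each $F_k$ kills all but at most one. So $X\to X/\!\!/U$ is equidimensional.

(ii) The proof in [P1] passes through flatness of $\pi$, which is not part of the theorem's statement. Flatness follows from Theorem A by the citation used there. Since $\Bbbk[X]^U$ is polynomial, $X$ has rational singularities [Po, Theorem 6], so it is Cohen–Macaulay. An equidimensional morphism from a Cohen–Macaulay variety to a smooth variety is flat.

## 4. Supplement: no fibre is empty

Our definition of equidimensionality is that of [P1, §1.3]. Some authors also require surjectivity [A]. Theorem A holds in that sense too.

**Proposition 3.** *The morphism $\pi$ of Theorem A is surjective.*

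*Proof.* Let $G_k\cong SL_2$ be generated by $\exp(\Bbbk E_k)$ and $\exp(\Bbbk F_k)$. We use the following observation.

> $(*)$ A regular function $h$ of weight $\mu$, with $\langle\mu,\alpha_k^\vee\rangle\ne0$, has a zero on every nonempty $G_k$-stable closed set $Y\subset X$.

Indeed, a polynomial in one variable without zeros is constant. So if $h|_Y$ had no zero, it would be invariant under both root subgroups, hence under $G_k$. Its weight would then force $h|_Y=0$.

Fix $c\in\Bbbk^l$. For $J\subset M$ put
$$N_J=\{x\in X: z(x)=c,\ \ f_j(x)=g_j(x)=0\text{ for }j\in J\}.$$
We first show that $N_M\neq\varnothing$.

Let $I$ be the set of nodes of $M$ that are isolated in the Dynkin diagram. Let $L$ be the product of the simple factors of $G$ of rank at least $2$, so that $U'\subset L$. The equations of $N_I$ are $L$-invariant. If they generated the unit ideal of $\Bbbk[X]$, then, by the Reynolds operator of $L$, they would generate the unit ideal of $\Bbbk[X]^L\subset\Bbbk[X]^{U'}$. This contradicts part 1 of Theorem A. So $N_I\ne\varnothing$.

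Suppose that $J\supset I$, $N_J\ne\varnothing$ and $i\in M\setminus J$. Choose a neighbour $k$ of $i$. By sparseness and (1), $N_J$ is stable under $G_i$ and $G_k$. By $(*)$, the set $Y=N_J\cap\{f_i=0\}$ is nonempty. It is $G_k$-stable, and $\langle\varpi_i-\alpha_i,\alpha_k^\vee\rangle>0$, so $(*)$ gives a zero of $g_i$ on $Y$. Thus $N_{J\cup\{i\}}\neq\varnothing$, and by induction $N_M\ne\varnothing$.

Every $N_J$ is therefore nonempty, and has codimension $l+2|J|$ by Lemma 1. So $N_J$ is not covered by the sets $N_{J\cup\{i\}}$ with $i\in M\setminus J$. In other words, it has a point where $(f_i,g_i)\ne(0,0)$ for all $i\in M\setminus J$.

For $i\in M$, the group $G_i$ acts transitively on the nonzero values of $(f_i,g_i)$ and fixes the other generators. Since $J$ and $c$ were arbitrary, $\pi$ takes every value. ∎

## 5. Supplement: horospherical varieties

Let $B^-=TU^-$ be the opposite Borel subgroup. The algebra of right $U^-$-invariant regular functions on $G$ is graded by dominant weights:
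$$\Bbbk[G/U^-]=\bigoplus_\lambda A_\lambda.$$
Here $A_\lambda\cong V(\lambda)$ consists of the functions $x\mapsto\langle v,x\xi_\lambda\rangle$, where $v\in V(\lambda)$ and $\xi_\lambda\in V(\lambda)^*$ is a lowest weight vector.

For a finitely generated monoid $\Gamma$ of dominant weights, put
$$X_\Gamma=\operatorname{Spec}\bigoplus_{\lambda\in\Gamma}A_\lambda,\qquad R_\Gamma=\Bbbk[X_\Gamma]^{U'},\qquad \pi_\Gamma\colon X_\Gamma\to\operatorname{Spec}R_\Gamma.$$
The $X_\Gamma$ are the $S$-varieties of Vinberg and Popov [VP]. Write $\operatorname{supp}\lambda=\{i:\lambda_i\ne0\}$, and let $M$ now be the union of the supports of the elements of $\Gamma$.

**Theorem B** (Panyushev [P1, §§3–4]).

(a) *$R_\Gamma$ is polynomial if and only if $\Gamma$ is generated by fundamental weights.*

(b) *$R_\Gamma$ is polynomial and $\pi_\Gamma$ is equidimensional if and only if $\Gamma$ is generated by a sparse set of fundamental weights.*

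(c) *If the cone $\mathbb R_{\ge0}\Gamma$ is spanned by a sparse set of fundamental weights, then $\pi_\Gamma$ is equidimensional. The converse holds if no node of $M$ is isolated in the Dynkin diagram, in particular if $G$ has no factor $SL_2$.*

Some condition on $SL_2$ factors is necessary in (c). Take $G=SL_2\times SL_2\times SL_3$, and let $\Gamma$ be generated by the sum of the fundamental weights of the two $SL_2$ factors. Then $U'$ acts trivially on $X_\Gamma$, so $\pi_\Gamma$ is the identity.

*Proof.* Take highest weight vectors $f_i\in A_{\varpi_i}$ and put $g_i=F_if_i$. The relations (1) hold. The monomials (2), without the factor $z^e$, lie in $A_\lambda$ by the grading. By Lemma 2 they form a basis of $A_\lambda^{U'}$.

Hence the $f_i,g_i$ are algebraically independent, and $R_\Gamma$ is spanned by the monomials whose degree lies in $\Gamma$. Its fraction field is generated by the $\prod_i f_i^{\lambda_i}$ $(\lambda\in\Gamma)$ and the $g_i/f_i$ $(i\in M)$. So
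$$n(\Gamma):=\dim R_\Gamma=\operatorname{rk}\Gamma+|M|.\tag{3}$$

**Part (a).** The "if" direction is now clear. Suppose that $R_\Gamma$ is polynomial, and let $\Lambda$ be the minimal generating set of $\Gamma$. The space $\bigoplus_{\lambda\in\Lambda}A_\lambda^{U'}$ embeds in $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the homogeneous maximal ideal of $R_\Gamma$. Together with (3), this gives
$$\sum_{\lambda\in\Lambda}\prod_i(\lambda_i+1)\le n(\Gamma)\le\sum_{\lambda\in\Lambda}\bigl(1+|\operatorname{supp}\lambda|\bigr).$$
For $\lambda\ne0$ we have $\prod_i(\lambda_i+1)\ge1+|\operatorname{supp}\lambda|$, with equality only if $\lambda$ is fundamental. So every $\lambda\in\Lambda$ is fundamental.

**Sufficiency in (b) and (c).** Choose $N\ge1$ with $N\varpi_i\in\Gamma$ for all $i\in M$. Then $R_\Gamma$ is integral over $\Bbbk[f_i^N,g_i^N:i\in M]$. As in Section 3, sparseness shows that Lemma 1 applies to these $2|M|=n(\Gamma)$ functions. Each fibre of $\pi_\Gamma$ lies in one of their common level sets, so its components have codimension at least $n(\Gamma)$. The reverse inequality holds for every dominant morphism to a variety of dimension $n(\Gamma)$.

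**Necessity.** Assume that $\pi_\Gamma$ is equidimensional. For $J\subset M$ put
$$\Gamma_J=\{\lambda\in\Gamma:\lambda_j=0\text{ for }j\in J\},\qquad D_J=\{x\in G:f_j(x)=g_j(x)=0\text{ for }j\in J\}.$$
The monomials with degree in $\Gamma\setminus\Gamma_J$ define a closed subvariety $W_J\cong\operatorname{Spec}R_{\Gamma_J}$ of $\operatorname{Spec}R_\Gamma$. By equidimensionality, $\pi_\Gamma^{-1}(W_J)$ has codimension at least $n(\Gamma)-n(\Gamma_J)$.

The inclusion $\Bbbk[X_\Gamma]\subset\Bbbk[G]$ defines an orbit map $G\to X_\Gamma$. It has open image and fibres of constant dimension, and it sends $D_J$ into $\pi_\Gamma^{-1}(W_J)$. Therefore
$$n(\Gamma)-n(\Gamma_J)\le\operatorname{codim}_G D_J.\tag{4}$$

As in [P1], we find points of $D_J$ using the Weyl group. A weight vector of $A_\lambda$ vanishes at a representative $\dot w$ of $w$ unless its weight is $w\lambda$. Also, $D_J$ is stable under $B$ on the left and $B^-$ on the right. Hence
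$$w\varpi_j\notin\{\varpi_j,\varpi_j-\alpha_j\}\ \text{ for all }j\in J\quad\Longrightarrow\quad B\dot wB^-\subset D_J.\tag{5}$$
Recall that $B\dot wB^-$ has codimension $\ell(w)$ in $G$.

*Claim 1. If no node of $M$ is isolated, then $\mathbb R_{\ge0}\Gamma$ is spanned by the $\varpi_i$, $i\in M$.*

For the longest element $w_0$, the weight $w_0\varpi_j$ is antidominant. If $j$ has a neighbour, neither $\varpi_j$ nor $\varpi_j-\alpha_j$ is antidominant. So $D_J\ne\varnothing$ by (5). Krull's theorem and (4) now give
$$n(\Gamma)-n(\Gamma_J)\le2|J|.\tag{6}$$
Choose $J$ so that the coordinates $\lambda_j$, $j\in J$, form a basis of the dual of the linear span of $\Gamma$. Then $|J|=\operatorname{rk}\Gamma$ and $\Gamma_J=0$. So (3) and (6) give $\operatorname{rk}\Gamma=|M|$ and $n(\Gamma)=2|M|$.

Now take $J=M\setminus\{i\}$. By (6), $\Gamma_J\ne0$, so $\Gamma$ contains a positive multiple of $\varpi_i$. This proves Claim 1.

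*Claim 2. If $\mathbb R_{\ge0}\Gamma$ is spanned by the $\varpi_i$, $i\in M$, then $M$ is sparse.*

For distinct $i,j\in M$, formulas (3) and (4) give $\operatorname{codim}D_{\{i,j\}}\ge4$. Write $\sigma_k$ for the simple reflections.

If $i$ and $j$ are adjacent, take $w=\sigma_i\sigma_j\sigma_i$. Then $\alpha_j$ occurs in $\varpi_i-w\varpi_i$, and $\alpha_i$ occurs in $\varpi_j-w\varpi_j$. If they are not adjacent but have a common neighbour $k$, take $w=\sigma_k\sigma_i\sigma_j$. Then $\alpha_k$ occurs in both differences.

In either case (5) gives $\operatorname{codim}D_{\{i,j\}}\le3$, a contradiction. This proves Claim 2.

Part (a) and Claim 2 give necessity in (b). Claims 1 and 2 give necessity in (c). ∎
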